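\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\noindent{\em Proof.} }{\hfill$\square$\par\medskip}

\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Unb}{\mathrm{Unb}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Solving word equations in unbordered words is $\PSPACE$--complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{ACM Classification} F.2.2, F.4.3.\\
{\bf Subject Descriptor} Word equations, unbordered words.

\begin{abstract}
Word equations can be solved in polynomial space, and their shortest
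solutions have at most doubly exponential length. Neither bound is
believed to be sharp. We show that both become sharp when one
elementary predicate is added: some of the unknowns must be
unbordered. For every finite alphabet with at least two letters, the
existential theory of the free monoid with this predicate is
$\PSPACE$--complete. Shortest solutions have at most doubly exponential
length, and such lengths occur. No automata appear in the input; the
computation is carried out by the equations. As a by-product, word
equations with primitivity constraints are solvable in polynomial space.
\end{abstract}

\section{Introduction}

The satisfiability of word equations was shown to be decidable by
Makanin \cite{mak} in 1977. Plandowski and Rytter \cite{pr} proved in
1998 that shortest solutions are highly compressible, so that a singly
exponential bound on their length would put the problem in $\NP$. Soon
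afterwards Plandowski obtained a doubly exponential bound \cite{pl1} and
an algorithm in $\PSPACE$ \cite{pl2}. Je\.z \cite{jez} later found a
simpler algorithm, based on recompression. Membership in $\NP$ has been
proved for special classes, see Day and Manea \cite{dm} and Yonemoto
\cite{yon}, but in general it is still a conjecture.

Diekert, Guti\'errez, and Hagenah \cite{dgh} extended Plandowski's method
to free groups and to free monoids with involution, in both cases with
rational constraints. Their problems are $\PSPACE$--complete. The lower
bound, however, is Kozen's theorem \cite{koz} on intersections of
automata. It needs no equation, and so it does not tell us whether the
exponentially long search of the algorithm is ever forced by equations.

This suggests fixing the constraint and letting only the equations vary.
Many simple predicates then make the theory undecidable \cite{dghmn};
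Gambhir \cite{gam} has recently shown this for equality of lengths. A
positive result for a predicate of universal type is due to Havlena,
He\v{c}ko, Hol\'{\i}k, and Leng\'al \cite{hhhl}, who decide negated
containment together with chain-free equations and regular constraints.

Here we study the predicate ``$X$ is unbordered''. We prove that it can
be added to arbitrary word equations without leaving $\PSPACE$, that the
resulting theory is $\PSPACE$--hard, and that it has formulae whose
shortest solutions are doubly exponential. Thus the exponential length
conjecture is false for this theory, and so is the $\NP$ conjecture
unless $\NP=\PSPACE$. We do not settle either conjecture for plain word
equations. Moreover, our upper bound treats free monoids without
involution and without regular constraints.

For the lower bound we introduce a game in which tokens follow pointers,
and a system of equations whose solutions record the plays of the game.
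The play is recovered by a subtractive algorithm, modelled on Rauzy
induction \cite{rau} and on the interval translation maps of
Boshernitzan and Kornfeld \cite{bk}. (Gambhir \cite[Lemma~2]{gam} uses
tagged equations in a related way, to express reachability under Nielsen
transformations.) The main observation is that a token visits a given
cell, at any time in the play, exactly when a certain word has a border.
A single constraint therefore controls exponentially many moves.

For the upper bound we use a search graph as in \cite{pl2,dgh}, and we
pop letters from variables as in \cite{jez}. The factorization is taken
from the suffix sorting algorithm of Nong, Zhang, and Chan \cite{nzc}.
Two further steps are needed because the predicate is negative. We may
not erase the free parts of a solution, since this can create borders;
we replace them by long runs of one letter instead. We also need a
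description of forbidden borders which stays small under exponentially
many compressions.

The lower bound occupies Sections~\ref{s:games}--\ref{s:two} and the upper
bound Sections~\ref{s:anchors}--\ref{s:complete}. The two parts are
independent.

\section{The Existential Theory with Unbordered Words}

The empty word is denoted by $\eps$. The \emph{positions} of a word $w$
are $0,\ldots,|w|$, and $w[i,j]$ is the factor between positions $i$ and
$j$. A position $p$ is \emph{inside} this occurrence if $i<p<j$. A
\emph{run} is a maximal nonempty factor consisting of copies of one
letter. A \emph{border} of $w$ is a word $z\notin\{\eps,w\}$ which is both
a prefix and a suffix of $w$. We write $\Unb(w)$ if $w$ has no border.

Let $\Sigma$ be a finite alphabet with $|\Sigma|\geq2$, and let $\Omega$
be a set of variables. Our atomic formulae are $U=V$ and $\Unb(U)$, with
$U,V\in(\Sigma\cup\Omega)^*$. An \emph{existential sentence} is the
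existential closure of a Boolean combination of atomic formulae. A
\emph{solution} is an assignment $\Omega\to\Sigma^*$ satisfying this
combination. We freely use the relations ``prefix'' and ``suffix'', each
of which costs one equation and one new variable.

\begin{theorem}\label{t:main}
The problem below is $\PSPACE$--complete, and it remains so for each
fixed $\Sigma$.

INPUT: A finite alphabet $\Sigma$ with at least two letters and an
existential sentence built from word equations and the predicate $\Unb$.

QUESTION: Is the sentence true in $\Sigma^*$?
\end{theorem}

\begin{theorem}\label{t:length}
There is a polynomial $p$ such that every true sentence of size $n$ has
a solution with all values of length at most $2^{2^{p(n)}}$. Conversely,
for each $\Sigma$ and $n\geq2$ there is a true sentence of size
polynomial in $n$ such that each of its solutions has a value of length
at least $2^{2^n-2}$.
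\end{theorem}

\begin{corollary}\label{c:prim}
Both theorems remain valid if the predicate ``$X$ is primitive'' is added.
\end{corollary}

\begin{proof}
A nonempty word is primitive if and only if it has an unbordered
conjugate. It is imprimitive if and only if it equals $yz=zy$ for some
nonempty $y,z$; see \cite{lot}. So the predicate and its negation are
existentially definable.
\end{proof}

Primitivity is not expressible by word equations alone \cite{kmp}. Hence
the same is true of $\Unb$.

\section{Pointer Games}\label{s:games}

A \emph{pointer game} has a finite set $C$ of \emph{cells} and $|C|+1$
\emph{tokens}, each of them red or blue. Every cell $k$ points to a blue
token $\lambda(k)$ and to a red token $\rho(k)$. Every token has a set of
\emph{allowed} cells; the other cells are \emph{forbidden} for it.

A \emph{configuration} puts each token on an allowed cell. In a
\emph{move}, a red token on $k$ jumps to the cell which currently holds
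$\lambda(k)$, or a blue token on $k$ jumps to the cell which currently
holds $\rho(k)$. We say that it moves \emph{via} $\lambda(k)$ or
$\rho(k)$, respectively. The result must be a configuration. The game
comes with an initial configuration $\kappa_0$ and a final configuration
$\omega$, and we require that $\omega$ leaves no cell empty. A
\emph{play} is a sequence of moves from $\kappa_0$ to $\omega$.

\begin{lemma}\label{l:thread}
Throughout a play, one cell holds two tokens and every other cell holds
one. If $z$ moves via $z'$, then the next move, if any, is made by $z$ or
by $z'$.
\end{lemma}

\begin{proof}
An empty cell can never be entered. So no cell is ever empty, and each
move starts from the only cell with two tokens. After $z$ has moved via
$z'$, these two tokens are $z$ and $z'$.
\end{proof}

We associate a conjunction $\Phi$ with the game. Its constants are $\#$
and two letters $a_k,b_k$ for each cell $k$. For a red token $x$ put
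$a(x)=a_{\omega(x)}$, and for a blue token $y$ put $b(y)=b_{\omega(y)}$.
A red token $x$ has variables $X_x,U_x$. With $k=\kappa_0(x)$ we demand:
\begin{itemize}
\item[(R1)] $a(x)X_x$ is a suffix of $V_{\lambda(k)}a_k$;
\item[(R2)] $X_x$ is a prefix of $U_x$;
\item[(R3)] $U_x$ is a prefix of $X_xb_kU_{\rho(k)}$;
\item[(R4)] $\Unb\bigl(a(x)U_x\,\#\,V_{\lambda(j)}a_j\bigr)$ for every cell $j$ forbidden for $x$.
\end{itemize}
A blue token $y$ has variables $X_y,V_y$. With $k=\kappa_0(y)$ we demand
the mirror images:
\begin{itemize}
\item[(B1)] $X_yb(y)$ is a prefix of $b_kU_{\rho(k)}$;
\item[(B2)] $X_y$ is a suffix of $V_y$;
\item[(B3)] $V_y$ is a suffix of $V_{\lambda(k)}a_kX_y$;
\item[(B4)] $\Unb\bigl(b_jU_{\rho(j)}\,\#\,V_yb(y)\bigr)$ for every cell $j$ forbidden for $y$.
\end{itemize}
Reversing all words, and exchanging $a$ with $b$, $U$ with $V$, and
$\lambda$ with $\rho$, exchanges the colours. We shall therefore treat
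one colour only.

\section{From Solutions to Plays}

\begin{proposition}\label{p:toplay}
Suppose that $\Phi$ has a solution over some alphabet containing its
constants. Then there is a play. Moreover, along this play the tokens
carry nonnegative weights with the following properties. Initially $z$
has weight $|X_z|$. A move of $z$ via $z'$ lowers the weight of $z$ by one
plus the weight of $z'$, and it changes no other weight.
\end{proposition}

\begin{proof}
We identify variables with their values. The words $U_x,V_y$ stay fixed,
while we move the tokens and shorten the words $X_z$. Let
$t=\max_z|X_z|$. We maintain (R1), (R2), (B1), (B2), where $k$ is now the
current cell of the token, together with the following weak forms of
(R3) and (B3):
\begin{itemize}
\item[(R3$'$)] Every prefix of $U_x$ of length at most $t$ which ends in
some $b_j$ is a prefix of $X_xb_kU_{\rho(k)}$.
\item[(B3$'$)] Every suffix of $V_y$ of length at most $t$ which begins
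with some $a_j$ is a suffix of $V_{\lambda(k)}a_kX_y$.
\end{itemize}
By (R1) and (R2), the word $a(x)X_x$ is a border of
$a(x)U_x\#V_{\lambda(k)}a_k$. Thus the invariants imply that every token
is on an allowed cell. If $t=0$, then (R1) and (B1) say that the
configuration is $\omega$.

Let $t>0$, say $t=|X_x|$ for a red token $x$ on $k$. Let $y=\lambda(k)$ be
on $k'$. By (R1) we have $a(x)X_x=Wa_k$, where $W$ is a suffix of $V_y$ of
length $t$ which begins with $a(x)$. By (B3$'$), $W$ is a suffix of
$V_{\lambda(k')}a_{k'}X_y$. If $|X_y|=t$, then $X_y=W$; but $X_y$ begins
with $b_{k'}$ by (B1). Hence $|X_y|<t$, and
\[
 X_x=X'X_ya_k,\qquad a(x)X'\text{ is a suffix of }V_{\lambda(k')}a_{k'}.
\]
Move $x$ to $k'$ and replace $X_x$ by $X'$. Then (R1) and (R2) hold again.
A prefix of $U_x$ as in (R3$'$) is a prefix of $X'X_ya_k$ which does not end
in $a_k$. So it is a prefix of $X'X_y$, and by (B1) it is a prefix of
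$X'b_{k'}U_{\rho(k')}$. The invariants of the other tokens persist because
$t$ does not grow. Since $\sum_z|X_z|$ decreases, we reach $t=0$. The
weights are the current lengths $|X_z|$.
\end{proof}

\section{From Plays to Solutions}

\begin{proposition}\label{p:tosol}
If there is a play, then $\Phi$ has a solution.
\end{proposition}

The proof takes up this section. Let $\kappa_0,\ldots,\kappa_N=\omega$ be
the configurations of a play. We define words $X_z^s$ backwards, starting
from $X_z^N=\eps$. If the $s$-th move takes a red token $x$ away from $k$
via $y$, or a blue token $y$ away from $k$ via $x$, then we put
\[
 X_x^{s-1}=X_x^sX_y^sa_k\qquad\text{or}\qquad X_y^{s-1}=b_kX_x^sX_y^s,
\]
respectively. All other words are unchanged. Let $t_s$ be the length of
the displayed word, and $t_0=\infty$. Then
\begin{equation}\label{e:order}
 t_0>t_1>\cdots>t_N,\qquad |X_z^s|<t_s\text{ for all }z,s.
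\end{equation}
Indeed, Lemma~\ref{l:thread} shows that $t_{s+1}$ is $|X_x^s|$ or $|X_y^s|$,
which gives the first assertion. The second follows by downward
induction on $s$.

Next define right-infinite words $u_x^s$ and left-infinite words $v_y^s$,
called \emph{rays}, by
\[
 u_x^s=X_x^sb_ku^s_{\rho(k)},\qquad v_y^s=v^s_{\lambda(k)}a_kX_y^s.
\]
Here and in the next lemma, $k$ is the cell of the token in $\kappa_s$.
For a ray $u$ we write $u\langle\ell\rangle$ for the $\ell$ letters at its
finite end.

\begin{lemma}\label{l:rays}
i) The word $a(x)X_x^s$ is a suffix of $v^s_{\lambda(k)}a_k$, and
$X_y^sb(y)$ is a prefix of $b_ku^s_{\rho(k)}$.

ii) For $s\geq1$ and $\ell<t_s$ we have
$u_x^{s-1}\langle\ell\rangle=u_x^s\langle\ell\rangle$ and
$v_y^{s-1}\langle\ell\rangle=v_y^s\langle\ell\rangle$.
\end{lemma}

\begin{proof}
Part i) is clear for $s=N$. Assume it for $s\geq1$, and let the $s$-th
move take the red token $x$ from $j$ to $k$ via $y=\lambda(j)$. The blue
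rays are the same at times $s-1$ and $s$. The word $X_x^sX_y^s$ has length
$t_s-1$. It is a prefix of $u_x^{s-1}$ by definition, and of $u_x^s$ by i)
for $y$. For any other red token, the two recursions coincide until they
reach $x$, if they ever do. This proves ii).

By i) for $x$, the word $a(x)X_x^sX_y^s$ is a suffix of $v_y^s$. Appending
$a_j$ gives i) for $x$ at time $s-1$. Nothing changes for the other red
tokens. For a blue token, i) involves fewer than $t_s$ letters of a red
ray by (\ref{e:order}), so it is preserved by ii).
\end{proof}

Write $u_x=u_x^0$ and $v_y=v_y^0$. Choose $m$ larger than all $|X_z^0|$, and
assign $X_z=X_z^0$, $U_x=u_x\langle m\rangle$, and $V_y=v_y\langle m\rangle$.
Then (R1)--(R3) and (B1)--(B3) hold.

\begin{example}
Take a single cell, with letters $a,b$, and let $x,y,x$ move in this
order. We get $X_x^2=a$, $X_y^1=ba$, and $X_x^0=abaa$. So $u_x$ repeats
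$abaab$ and $v_y$ repeats $aba$. For this game the procedure of
Proposition~\ref{p:toplay} is Euclid's algorithm on the two periods, here
$5$ and $3$.
\end{example}

It remains to exclude accidental borders. For each cell consider the
two-sided infinite word
\[
 T_k=v_{\lambda(k)}\,a_kb_k\,u_{\rho(k)}.
\]
The two displayed letters are called \emph{central}. A \emph{window} is a
cell $k$ together with a finite interval of $T_k$ containing at least one
central letter.

\begin{lemma}\label{l:visit}
Let $x$ be red and $\ell\geq1$. For some cell $k$ visited by $x$, the word
$a(x)u_x\langle\ell\rangle$ occurs in $T_k$ in such a way that
$u_x\langle\ell\rangle$ occupies a window. The mirror statement holds for
$v_y\langle\ell\rangle b(y)$.
\end{lemma}

\begin{proof}
Let $s$ be minimal with $|X_x^s|\leq\ell$, and let $k=\kappa_s(x)$. Either
$s=0$ or $x$ makes the $s$-th move. In both cases $\ell<t_s$. By
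(\ref{e:order}) and Lemma~\ref{l:rays}~ii), all rays at times $0$ and $s$
agree on $\ell$ letters. Hence $u_x\langle\ell\rangle$ is a prefix of
$X_x^sb_ku_{\rho(k)}$, and $a(x)X_x^s$ is a suffix of $v_{\lambda(k)}a_k$.
The resulting occurrence of $u_x\langle\ell\rangle$ contains the central
$a_k$ if $X_x^s\neq\eps$, and the central $b_k$ otherwise.
\end{proof}

\begin{lemma}\label{l:windows}
Different windows contain different words.
\end{lemma}

\begin{proof}
We use induction on the length, length one being clear. Suppose that two
different windows of length $\ell+1\geq2$ contain the same word $W$. By
induction they cannot both remain windows when the last letter is
removed. So one of them ends with a central letter $a_k$, and
$W=v_y\langle\ell\rangle a_k$ with $y=\lambda(k)$. Likewise one of them
begins with a central letter $b_j$. Its first $\ell$ letters form a window
containing $v_y\langle\ell\rangle$. By induction this is the window of
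Lemma~\ref{l:visit}, so it is followed by $b(y)$. Thus $W$ ends both in
$a_k$ and in $b(y)$, a contradiction.
\end{proof}

Now suppose that $a(x)U_x\#V_{\lambda(j)}a_j$ has a border. The letter $\#$
occurs only once, so it is not part of the border. Hence the border is a
suffix of $v_{\lambda(j)}a_j$ of the form $a(x)u_x\langle\ell\rangle$. If
$\ell=0$, then $j=\omega(x)$. Otherwise $u_x\langle\ell\rangle$ occupies a
window of $T_j$, and $x$ visits $j$ by Lemmas~\ref{l:visit}
and~\ref{l:windows}. In both cases $j$ is allowed for $x$. This proves
(R4) and, by symmetry, (B4). Proposition~\ref{p:tosol} follows.

\section{A Game which Flips Bits}\label{s:bits}

A \emph{flip system} on $n$ bits is a list of operators $t=1,\ldots,r$.
Operator $t$ has a target $i(t)\in\{1,\ldots,n\}$ and sets
$P_{t,1},\ldots,P_{t,n}\subseteq\{0,1\}$. It applies to $s\in\{0,1\}^n$ if
$s_k\in P_{t,k}$ for all $k$, and then it flips bit $i(t)$.

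Bylander \cite{byl} proved that propositional STRIPS planning is
$\PSPACE$--complete even if each operator has only one postcondition. In
our terms, it is $\PSPACE$--hard to decide whether a flip system leads
from a given vector to some vector satisfying a given conjunction of
literals. Add a bit, initially $0$, which can be set when the conjunction
holds, and which then permits flipping every other bit. After this we may
assume that the goal is a single vector and that every set
$I_i=\{t\mid i(t)=i\}$ is nonempty. We number the operators so that each
$I_i$ is an interval.

The game has red tokens $d,c_i,q_i$ and blue tokens $o_t,p_i^0,p_i^1$,
where $1\leq i\leq n$ and $1\leq t\leq r$. Its $4n+r$ cells are as
follows, with $v\in\{0,1\}$ and the conventions $o_{r+1}=o_1$,
$c_{n+1}=q_1$, $q_{n+1}=d$.
\[
\begin{array}{c|cccc}
\text{cell} & h_t & e_i^v & f_i & g_i\\\hline
\lambda & o_{t+1} & p_i^{1-v} & o_{\min I_i} & p_i^0\\
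\rho & c_1 & c_{i+1} & c_i & q_{i+1}
\end{array}
\]
The allowed cells are:
\[
\begin{array}{c|l}
d & h_1,\ldots,h_r\\
c_i & e_i^0,\ e_i^1\\
q_i & g_i,\ e_i^0,\ f_i,\ \text{and }h_t\text{ for }t\in I_i\setminus\{\max I_i\}\\
o_t & h_t,\ g_1,\ldots,g_n,\ \text{and all }e_k^v\text{ with }v\in P_{t,k}\\
p_i^v & f_i,\ e_i^v,\ g_1,\ldots,g_{i-1},\ \text{and all }e_k^0,e_k^1\text{ with }k>i
\end{array}
\]
Given a vector $s$, every token except $d$ has a \emph{home}:
\[
 o_t\mapsto h_t,\quad q_i\mapsto g_i,\quad c_i\mapsto e_i^{s_i},\quad
 p_i^{s_i}\mapsto f_i,\quad p_i^{1-s_i}\mapsto e_i^{1-s_i}.
\]
In $\kappa_0$ and $\omega$ the token $d$ is on $h_1$, and the others are at
home for the initial vector and the goal vector, respectively.

\begin{proposition}\label{p:bits}
The game has a play if and only if the goal vector is reachable.
\end{proposition}

\begin{proof}
Consider a play, ignoring moves which do not change the configuration.
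By Lemma~\ref{l:thread} it is a relay: a \emph{runner} moves for a while,
then it \emph{stops} on some cell, and the other token on this cell
becomes the runner and leaves.

A blue token which has stopped either remains on its cell for ever, or
is later joined by a red token moving via it. By the tables, only $d$ and
$q_{i(t)}$ can move via $o_t$, and only $c_i$ and $q_i$ can move via
$p_i^v$. Comparing allowed cells, we obtain:
\begin{equation}\label{e:stop}
 o_t\text{ stops only on }h_t,\ g_{i(t)},\ e^0_{i(t)};\qquad
 p_i^v\text{ stops only on }f_i,\ e_i^v.
\end{equation}

We claim that the play is always in one of the following phases, for
some vector $s$ and some operator $t$ with target $i$. Tokens which are not
mentioned are at home. In each phase the pointers lead the runner
cyclically through the listed cells, as far as these are allowed for it.
\begin{itemize}
\item[0.] The runner is $d$, with circuit $h_1,\ldots,h_r$.
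\item[1.] $d$ is on $h_t$. The runner is $o_t$, with circuit
$h_t,e_1^{s_1},\ldots,e_n^{s_n},g_1,\ldots,g_n$.
\item[2.] $d$ is on $h_t$ and $o_t$ is on $g_i$. The runner is $q_i$. Its
circuit consists of $g_i$, then $e_i^0$ if $s_i=1$, then $f_i$, and then
the cells $h_{t'}$ with $\min I_i\leq t'<t$.
\item[3.] $d,o_t,q_i$ are on $h_t,g_i,f_i$. The runner is $p_i^{s_i}$, with
circuit $f_i,e_i^{s_i},\ldots,e_n^{s_n},g_1,\ldots,g_{i-1}$.
\item[4.] $d,o_t,q_i,p_i^0,p_i^1$ are on $h_t,g_i,f_i,e_i^0,e_i^1$. The
runner is $c_i$, with circuit $e_i^0,e_i^1$.
\item[5.] $d,o_t$ are on $h_t,g_i$, and $q_i$ is on one of the cells
$e_i^0$, $h_{t'}$ of its circuit. The runner is $p_i^0$ or $o_{t'}$,
respectively. Its circuit consists of the cell of $q_i$, then the cells
$e_k^{s_k}$ (with $k>i$ in the first case, all $k$ in the second), and then
$g_1,\ldots,g_{i-1}$.
\end{itemize}
The play starts in phase 0. Stopping on $h_t$ switches between phases 0
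and 1, on $g_i$ between 1 and 2, and on $f_i$ between 2 and 3. The
remaining stops of $q_i$ lead to phase 5, from which a stop on the cell of
$q_i$ leads back to phase 2. A stop on $e_i^{s_i}$ leads from phase 3 to
phase 4. A stop of $c_i$ on $e_i^v$ leads from phase 4 to phase 3, with
$s_i$ replaced by $v$.

By (\ref{e:stop}) only one other stop is conceivable: $s_i=0$, and the
runner $o_t$ of phase 1 or $o_{t'}$ of phase 5 stops on $e_i^0$. Then $c_i$
joins $p_i^1$ on $e_i^1$. It cannot move again, because $p_i^0$ is on $f_i$.
So $p_i^1$ must leave. It follows the cells $e_k^{s_k}$ with $k>i$ and
$g_1,\ldots,g_{i-1}$, on none of which it may stop. Next comes the cell of
$q_i$, which is $g_i$ or $h_{t'}$ and is forbidden for $p_i^1$. Thus $\omega$
is never reached, and the claim is proved.

A \emph{round} begins when $o_t$ leaves $h_t$ in phase 1, and it ends when
$o_t$ is back on $h_t$. The vector changes only during rounds. In a round
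only bit $i(t)$ can change, and only after $o_t$ has passed
$e_1^{s_1},\ldots,e_n^{s_n}$, which requires that $t$ applies to $s$. So each
round either preserves the vector or applies $t$ to it. Hence the goal is
reachable.

Conversely, suppose that $t$ applies to $s$. Then all cells are allowed
which are needed to go through phases $0,1,2,3,4,3,2,1,0$ by the shortest
routes, with one move of $c_i$ in phase 4. This flips bit $i$. When the
goal vector has been reached, $d$ returns to $h_1$.
\end{proof}

\begin{proposition}\label{p:long}
For each $n\geq2$ there is a game with $5n$ cells such that $\Phi$ is
solvable and every solution satisfies $|X_d|\geq2^{2^n-2}$.
\end{proposition}

\begin{proof}
Take one operator for each bit. Bit $1$ may always be flipped, and bit
$i>1$ may be flipped if $s_{i-1}=1$ and $s_k=0$ for $k<i-1$. The transition
graph is the path of the reflected Gray code. Its ends $0\cdots0$ and
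$0\cdots01$ are at distance $2^n-1$, and we take them as start and goal.
Then $\Phi$ is solvable by Propositions~\ref{p:tosol} and~\ref{p:bits}.

Given a solution, consider the play of Proposition~\ref{p:toplay}. Group
consecutive rounds with the same operator. The net effect of a group is
at most one flip, so there are at least $2^n-1$ groups. Between two groups
$d$ moves, for the last time via the token $o_t$ of the second group. Let
$\ell$ be the weight of $d$ after this move. Before $d$ moves again, $o_t$
completes a round by moving via $d$. So $o_t$ had weight at least $\ell+1$,
and $d$ had weight at least $2\ell+2$ before its move. This happens at
least $2^n-2$ times.
\end{proof}

\section{Reduction to Two Letters}\label{s:two}

Let $\mathtt0,\mathtt1\in\Sigma$. Regard the $m$ constants of $\Phi$ as
symbols outside $\Sigma$, and encode the $j$-th one by
$\mathtt{00}\,\mathtt1^j\,\mathtt0\,\mathtt1^{m+1-j}$. These code words have
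equal length, and no nonempty proper suffix of a code word is a prefix of
a code word. Call a word \emph{framed} if it is empty, or if it begins and
ends with a code word. Let $\Phi'$ be obtained from $\Phi$ by encoding the
constants and demanding that all variables, including the auxiliary ones,
are framed. This is an existential formula of polynomial size.

Encoding a solution of $\Phi$ gives a solution of $\Phi'$, because a border
of an encoded word consists of whole code words. Conversely, the
occurrences of code words in any $w\in\Sigma^*$ are disjoint. Let $\pi(w)$
be obtained by decoding them and keeping all other letters. For framed
words we have $\pi(ww')=\pi(w)\pi(w')$, and a border of $\pi(w)$ yields a
border of $w$. So $\pi$ turns a solution of $\Phi'$ into a solution of $\Phi$
over a larger alphabet, without increasing lengths.

Together with Propositions~\ref{p:toplay}, \ref{p:tosol}, \ref{p:bits},
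and~\ref{p:long}, this proves the lower bounds in Theorems~\ref{t:main}
and~\ref{t:length}.

\section{Anchors}\label{s:anchors}

We turn to the upper bounds and first simplify the sentence. Push the
negations to the atoms, and use new variables as arguments of $\Unb$.
Replace $\neg\Unb(X)$ by $X=ZY=Y'Z$ with $Y,Z\neq\eps$. Replace $U\neq V$ by
the usual disjunction, saying that one side is a proper prefix of the
other or that they continue a common prefix with different letters. Then
guess one branch of every disjunction. For each remaining constraint
$\Unb(X)$, either guess a value of length at most one and drop the
constraint, or guess letters $x,y$ and add an equation $X=xMy$ with a new
variable $M$.

For letters $a\neq b$, the equations $U=U'$ and $V=V'$ are together
equivalent to $UaVUbV=U'aV'U'bV'$, see \cite{kmp}. Applying this along a
balanced binary tree, we get one equation $L=R$ of polynomial length $d$.
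There remain constraints $\Unb(X_1),\ldots,\Unb(X_N)$, where $L=R$ implies
$X_\nu=x_\nu M_\nu y_\nu$. By adding $X=ab$ and $\Unb(X)$ beforehand, we may
assume $N\geq1$. We call this a \emph{normal instance}.

A set of positions of $w$ containing $0$ and $|w|$ is a set of
\emph{anchors} if every factor of $w$ has an occurrence $w[i,j]$ with
$i-4\leq p\leq j+4$ for some anchor $p$. The anchors are \emph{exact} if we
can always achieve $i\leq p\leq j$. This is a variant of the string
attractors of Kempa and Prezza \cite{kp}. A word with $q$ anchors contains
at most $10q$ different letters.

\begin{proposition}\label{p:anchors}
A solvable normal instance has a solution $\sigma$ such that $\sigma(L)$
has a set of $\OO(dN)$ exact anchors.
\end{proposition}

Fix $a\in\Sigma$. Call a word \emph{simple} if it is a factor of a power of
a nonempty word $v$ with at most $N$ occurrences of letters other than $a$.
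A simple word has $\OO(N)$ exact anchors: take its end and the endpoints of
the runs in its first $|v|$ letters. Indeed, every factor has an occurrence
starting in the first period. If this occurrence misses all anchors, it
lies within a run and can be shifted to the start of that run.

\begin{lemma}\label{l:simple}
Let $h:\Delta^*\to\Sigma^*$ be a non-erasing homomorphism such that
$h(W_1),\ldots,h(W_N)$ are unbordered, and let $z\in\Delta$. We can redefine
$h(z)$ as a nonempty product of at most seven simple words in such a way
that all $h(W_\nu)$ remain unbordered.
\end{lemma}

\begin{proof}
The \emph{core} of a word is obtained by deleting its leading and trailing
$a$'s. We may assume that the core of $h(z)$ is nonempty. Write it as
\[
 u=x_1a^{m_1}x_2\cdots a^{m_{r-1}}x_r
\]
with letters $x_j\neq a$ and $m_j\geq0$. Let $u_j$ be the prefix ending with
$x_j$, and $u'_j$ the suffix beginning with $x_j$.

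Let $j$ be minimal such that $u_j$ is not a suffix of the core of any
$h(W_\nu)$; put $j=r$ if there is no such index. Then $u_j$ is a product of
two simple words. This is clear for $j\leq N+1$. Otherwise two of the words
$u_{j-N-1},\ldots,u_{j-1}$ are suffixes of the same core. The shorter one is
then a border of the longer one, so the longer one is simple. The rest of
$u_j$ has at most $N$ letters other than $a$.

Symmetrically, let $j'$ be maximal such that $u'_{j'}$ is not a prefix of the
core of any $h(W_\nu)$, with $j'=1$ by default. Then $u'_{j'}$ is also a
product of two simple words. If $j\geq j'$, then $u$ is a product of four
simple words and nothing has to be changed. So let $j<j'$; in particular,
neither default was used. Write $u=u_jvu'_{j'}$, and replace this $v$ in
$h(z)$ by $a^m$, where $m$ exceeds all $|h(W_\nu)|$. The new value has the
required form.

Let $w$ and $\tilde w$ be the old and the new image of some $W_\nu$ in which
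$z$ occurs. They have the same numbers $e$ of leading and $f$ of trailing
$a$'s. The inserted factors are precisely the runs $a^m$ of $\tilde w$, which
we call long. Suppose that $\tilde w$ has a border. It is not a power of $a$,
since $a$ is not a border of $w$. So it has the form $a^e\tilde Ya^f$, where
$\tilde Y$ is a border of the core of $\tilde w$. Replacing each long run in
$\tilde Y$ by $v$ gives a border $Y$ of the core of $w$.

If the prefix $a^e\tilde Y$ of $\tilde w$ were followed by a long run, then
$Y$ would end with $u_j$, contrary to the choice of $j$. Hence the $f$ letters
$a$ which follow this prefix are present in $w$ as well, and $a^eYa^f$ is a
prefix of $w$. By the choice of $j'$ it is also a suffix. So $w$ has a border,
a contradiction.
\end{proof}

We now prove Proposition~\ref{p:anchors}. The first step is the contraction
of free intervals from \cite{dgh}, which refines a lemma of \cite{pr}.

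\medskip
\begin{proof}
Write a solution as $h\tau$, where $\tau$ solves $L=R$ over some alphabet
$\Delta\supseteq\Sigma$ and $h:\Delta^*\to\Sigma^*$ is non-erasing and fixes
$\Sigma$. Choose $|\tau(L)|$ minimal. The \emph{cuts} of $\tau(L)=\tau(R)$ are
the images of the positions of $L$ and $R$.

Every factor $u$ of $\tau(L)$ with $|u|\geq2$ has an occurrence with a cut
inside. Otherwise, glue together the first two letters of every occurrence
of $u$, and treat each maximal glued piece as a new letter, named by its
content. No cut is glued, and the gluing within an occurrence of a variable
depends only on the variable. We would thus obtain a shorter $\tau$.
Consequently every letter of $\tau(L)$ occurs next to a cut, and there are
$\OO(d)$ different letters.

Apply Lemma~\ref{l:simple}, with $W_\nu=\tau(X_\nu)$, to each of these letters
outside $\Sigma$ in turn. For the new $h$, the assignment $\sigma=h\tau$ is
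still a solution. As anchors take the images of the cuts and, for each
letter $z$ of $\tau(L)$, $\OO(N)$ exact anchors in one occurrence of $h(z)$.
This takes care of the factors of the words $h(z)$. Any other factor of
$\sigma(L)$ is minimally covered by the image of a factor of $\tau(L)$ of length
at least two, so it has an occurrence with the image of a cut inside.
\end{proof}

\section{Breaks and Blocks}

Let $\Gamma$ be a linearly ordered alphabet. A position of $w\in\Gamma^*$ is a
\emph{break} if it is preceded by a letter $x$ and followed by $y^kz$, where
$k\geq1$ and $x>y<z$. These are the LMS positions of \cite{nzc}. The breaks
divide a nonempty word into \emph{blocks}. When we speak of the breaks of a
factor $Z$, we consider $Z$ as a word on its own.

\begin{lemma}\label{l:breaks}
i) Two adjacent positions are never both breaks. A word without breaks has
fewer than $2|\Gamma|$ runs.

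ii) In an occurrence of $Z$ in $w$, every break of $Z$ is a break of $w$. A
break of $w$ inside the occurrence is a break of $Z$ if the block starting
there is contained in the occurrence. Thus $w$ has at most one additional
break inside the occurrence, and it comes after all breaks of $Z$.

iii) Let $w_1,\ldots,w_m$ be nonempty words without breaks, and let the
junction of each $w_iw_{i+1}$ be a break of this product. Then
$w_1,\ldots,w_m$ are the blocks of $w_1\cdots w_m$.
\end{lemma}

\begin{proof}
There is no break inside a factor $y^kz$ with $y<z$. So the block starting at
a break contains the factor $y^kz$ which witnesses it. This gives ii) and the
first part of i). In a word without breaks, the letters of the successive
runs first increase and then decrease. In iii) the junctions are breaks by
ii). A further break inside some $w_i$ would start a block contained in
$w_i$, and so it would be a break of $w_i$.
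\end{proof}

\begin{lemma}\label{l:transfer}
Let $w\neq\eps$ have $q$ anchors. Then the sequence $w'$ of its blocks, read as
a word in which equal blocks are equal letters, has at most $q$ anchors.
\end{lemma}

\begin{proof}
Call the breaks and the two ends of $w$ boundaries. Replace each anchor $p$ by
the last boundary not exceeding $p$; this is a position of $w'$. Let $v$ be a
nonempty factor of $w'$ which is neither a prefix nor a suffix. Extend it by
one block on each side, and let $Z$ be the corresponding factor of $w$. By
Lemma~\ref{l:breaks}~ii), the breaks of $Z$ are exactly the junctions of these
blocks, and every occurrence of $Z$ contains $v$ as a sequence of blocks of $w$.

Choose an occurrence $Z=w[i,j]$ and an anchor $p$ with $i-4\leq p\leq j+4$. Let
$v$ extend from $i'$ to $j'$. There is no boundary in $(i,i')$, at most one in
$(j',j)$, and at most three in each of $(i-4,i]$ and $[j,j+4]$. Hence at most
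four blocks separate the new anchor from $v$.
\end{proof}

\section{Equations with Guards}

An \emph{equation with guards} is a list $E=(\Gamma,D,\Omega,F,G;L=R)$ with the
following entries:
\begin{itemize}
\item a linearly ordered finite alphabet $\Gamma$ and a subset $D$;
\item an equation $L=R$ over $\Gamma$, where $L$ contains a constant, and the
set $\Omega$ of its variables;
\item a set $F\subseteq\Gamma^2$ of forbidden factors;
\item a set $G$ of \emph{guards} $(i,\alpha,j,\beta)$, where $i,j$ are positions
of $L$ and $\alpha,\beta\in\Gamma^*$ have length at most six.
\end{itemize}
An assignment $\sigma$ maps the positions of $L$ to positions of $w=\sigma(L)$,
for which we keep the same names. A word $Z$, possibly empty, \emph{violates}
the guard $(i,\alpha,j,\beta)$ if in $w$
\[
 Z\beta\text{ starts at }i\qquad\text{and}\qquad\alpha Z\text{ ends at }j.
\]
A \emph{solution} of $E$ is a mapping $\sigma:\Omega\to(\Gamma\setminus D)^*$ such
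that $\sigma(L)=\sigma(R)$, this word has no factor in $F$, and no guard is
violated. The size of $E$ is polynomial in $|\Gamma|+|LR|$.

\begin{lemma}\label{l:start}
From a normal instance we can compute in polynomial time an equation with
guards $E_0$ with the same solutions. If it is solvable, then for some
solution the image of its left-hand side has $\OO(dN)$ anchors.
\end{lemma}

\begin{proof}
Let $D=\{\#,\$_1,\ldots,\$_N\}$ consist of new letters, and put
$\Gamma=\Sigma\cup D$ and $F=\emptyset$. The equation is $LT=RT$, where $T$ is the
product of the words
\[
 \#\,M_\nu\,\$_\nu\,M_\nu\,y_\nu\qquad(1\leq\nu\leq N).
\]
For each $\nu$ take the guard $(i,x_\nu,j,\eps)$, where $i$ is the position after
the displayed $\#$ and $j$ is the position after the displayed $y_\nu$.

A word $Z$ violating this guard does not contain $\$_\nu$. Otherwise its two
occurrences would coincide, as $\$_\nu$ occurs only once, and we would get
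$x_\nu=\#$. So $Z$ violates the guard if and only if $Z$ is a prefix of
$\sigma(M_\nu)$ and $x_\nu Z$ is a suffix of $\sigma(M_\nu)y_\nu$. This says that
$x_\nu Z$ is a border of $\sigma(X_\nu)$.

For the last assertion use Proposition~\ref{p:anchors} and add the positions
of $T$ as anchors. This suffices since each $\sigma(M_\nu)$ is a factor of
$\sigma(L)$.
\end{proof}

\section{The Search Graph}

Let $E$ and $E'=(\Gamma',D',\Omega',F',G';L'=R')$ be equations with guards, where
$\Omega'\subseteq\Omega$. Consider two mappings. The first is an injection
$\phi:\Gamma'\to\Gamma^+$ whose values have no break and no factor in $F$. The
second, $\delta$, sends each $X\in\Omega'$ to a word $uXv$ and each
$X\in\Omega\setminus\Omega'$ to a word $u$, with $u,v\in(\Gamma\setminus D)^*$
depending on $X$. We extend them to homomorphisms, $\phi$ fixing the variables
and $\delta$ fixing the constants. In the terminology of \cite{dgh}, they are a
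base change and a partial solution.

There is an \emph{arc} $E\to E'$ if $\phi$ and $\delta$ can be chosen so that the
following conditions hold.
\begin{itemize}
\item[(A1)] $\delta(L)=\phi(L')$ and $\delta(R)=\phi(R')$. We write $H=\delta(L)$ and
view the positions of both $L$ and $L'$ as positions of $H$.
\item[(A2)] Let $i$ be a position of $L$. Among the symbols of $L'$ whose image
ends after $i$, the first six are constants. Among those whose image begins
before $i$, the last six are constants. (If there are fewer than six, all of
them are meant.)
\item[(A3)] There are no $(i,\alpha,j,\beta)\in G$ and $Z\in\Gamma^*$ such that, in
$H$, the word $Z\beta$ starts at $i$ and $\alpha Z$ ends at $j$.
\item[(A4)] $D'$ is the set of letters whose image contains a letter of $D$. The
set $F'$ consists of all $xy$ such that $\phi(x)\phi(y)$ has a factor in $F$ or
has no break at the junction.
\item[(A5)] $G'$ consists of all guards $(i',\alpha',j',\beta')$ for which there is
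some $(i,\alpha,j,\beta)\in G$ with the following properties: $i\leq i'$ and
$j'\leq j$; the words $z'=H[i,i']$ and $z''=H[j',j]$ contain no variable;
$\alpha z'$ is a suffix of $\phi(\alpha')$; and $z''\beta$ is a prefix of
$\phi(\beta')$.
\end{itemize}

\begin{proposition}\label{p:sound}
If $E\to E'$ and $\sigma'$ solves $E'$, then $E$ has a solution $\sigma$ with
$\sigma(L)=\phi(\sigma'(L'))$.
\end{proposition}

\begin{proof}
Let $\sigma(X)$ be $\delta(X)$ with $X$ replaced by $\phi(\sigma'(X))$. Put
$w'=\sigma'(L')$ and $w=\phi(w')$. By (A1) and (A4) we have
$\sigma(L)=\sigma(R)=w$, the values of $\sigma$ avoid $D$, and $w$ avoids $F$. By
Lemma~\ref{l:breaks}~iii), the blocks of $w$ are the images of the letters of
$w'$. Suppose that $Z$ violates a guard $(i,\alpha,j,\beta)\in G$.

We use the following count. If an occurrence of a word has at most one break
of $w$ inside, and we extend it on one side by at most six letters, then the
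extension has at most five breaks inside. So it meets at most six blocks.

Assume first that $Z$ has no break. By Lemma~\ref{l:breaks}~ii) and the count,
the occurrences of $Z\beta$ and $\alpha Z$ meet at most six blocks each. By (A2)
these blocks come from constants of $L'$. So both occurrences are already
present in $H$, contrary to (A3).

Otherwise write $Z=z'Yz''$, dividing at the first and the last break of $Z$. By
Lemma~\ref{l:breaks}~ii), in both occurrences $Y$ is the same sequence of whole
blocks of $w$. Since $\phi$ is injective on letters, it comes from the same word
$Z'$ in both places of $w'$. Moreover, $z'$ meets one block and $z''$ meets at most
two. By (A2), the occurrence of $z'$ starting at $i$ is $H[i,i']$ and the
occurrence of $z''$ ending at $j$ is $H[j',j]$, for positions $i',j'$ of $L'$.

Let $\beta'$ be the sequence of letters of $w'$ whose blocks meet $z''\beta$ in the
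occurrence of $Z\beta$. Let $\alpha'$ be the sequence of those whose blocks meet
$\alpha z'$ in the occurrence of $\alpha Z$. By the count, both have length at most
six. Then $(i',\alpha',j',\beta')\in G'$ by (A5), and $Z'$ violates this guard. This
is a contradiction.
\end{proof}

\begin{lemma}\label{l:arc}
The existence of an arc $E\to E'$ can be tested in $\NP$. If there is an arc,
then $\phi$ can be chosen with values of length at most exponential in the
sizes of $E$ and $E'$.
\end{lemma}

\begin{proof}
Each $\phi(x)$ has fewer than $2|\Gamma|$ runs. The constant parts of the words
$\delta(X)$ are factors of $\phi(L'R')$, so they have polynomially many runs, too.
Guess the letters of all these runs, and regard their lengths as positive
integer unknowns. All words in (A1)--(A5) other than $Z$ are factors of
products of polynomially many such runs and single symbols, and all relevant
positions are linear forms in the unknowns.

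The conditions on breaks depend only on the guessed letters. The statement
that a given symbol follows position $p$ is a Boolean combination of
polynomially many comparisons of $p$ with linear forms. Two factors of equal
length agree if and only if they agree in their first symbol and wherever a
new run or symbol starts in one of them. Hence all conditions except (A3) are
expressed by a Boolean combination of linear inequalities of polynomial size.

In (A3) there is, for each guard, one more quantified integer $\ell=|Z|$. It has
coefficient $0$, $1$, or $-1$ in every comparison. So it suffices to test the
values within distance one of the linear forms with which $\ell$ is compared.
This removes the quantifier at polynomial cost. Finally, a system of linear
inequalities which is solvable in integers has a solution with polynomially
many bits \cite{gs}.
\end{proof}

Let $d_0$ be the length of the equation of $E_0$, let $\Gamma_0$ be its alphabet,
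and let $q\in\OO(dN)$ be the bound of Lemma~\ref{l:start}. The nodes of the
\emph{search graph} are the equations with guards which use only variables of
$E_0$, have at most $d_0$ occurrences of variables, and satisfy
\[
 |L|,|R|\leq34d_0+2,\qquad|\Gamma|\leq\max\{|\Gamma_0|,10q\}.
\]
We name the letters $1,\ldots,|\Gamma|$, so a node takes polynomially many bits. A
node is \emph{accepting} if it has no variables and the empty assignment
solves it. The algorithm is:

\begin{quote}
$E:=E_0$\\
{\bf while} $E$ has variables {\bf do}\\
\hspace*{8mm}guess a node $E'$ and check that there is an arc $E\to E'$\\
\hspace*{8mm}$E:=E'$\\
{\bf endwhile}\\
accept if $E$ is accepting
\end{quote}

It runs in nondeterministic polynomial space by Lemma~\ref{l:arc}. By
Proposition~\ref{p:sound} it accepts only solvable instances.

\section{Passing from a Solution to its Blocks}\label{s:complete}

It remains to find an accepting path. For a solution $\sigma$ put
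$\|\sigma\|=\sum_{X\in\Omega}(1+|\sigma(X)|)$.

\begin{proposition}\label{p:complete}
Let $E$ be a node with $\Omega\neq\emptyset$, and let $\sigma$ be a solution such that
$\sigma(L)$ has at most $q$ anchors. Then there are a node $E'$, an arc $E\to E'$,
and a solution $\sigma'$ of $E'$ such that $\sigma'(L')$ has at most $q$ anchors and
$\|\sigma'\|<\|\sigma\|$.
\end{proposition}

\begin{proof}
Let $w=\sigma(L)$. Let $\Gamma'$ have one letter for each word which occurs as a
block of $w$, and let $\phi$ send this letter to that word. Write $w'$ for the
sequence of blocks. By Lemma~\ref{l:transfer} it has at most $q$ anchors, so
$|\Gamma'|\leq10q$.

Let $\Omega'$ consist of those $X$ for which $\sigma(X)$ has at least $14$ breaks. The
\emph{body} of such an $X$ is the part of $\sigma(X)$ between its seventh break and
its seventh break from the end. By Lemma~\ref{l:breaks}~ii), in every occurrence
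of $X$ the body is the same sequence of blocks of $w$. Call this sequence
$\sigma'(X)$. It is preceded and followed by six whole blocks within the
occurrence. For $X\in\Omega'$ let $\delta(X)$ be $\sigma(X)$ with the body replaced by
$X$. For the other variables let $\delta(X)=\sigma(X)$. Clearly
$\|\sigma'\|<\|\sigma\|$.

Obtain $L'$ from $w'$ by replacing the bodies of the variable occurrences of $L$ by
their variables, and obtain $R'$ in the same way. Then (A1) holds, and the six
blocks on either side of each body give (A2). Condition (A3) holds because
$\sigma$ is a solution. Define $D',F',G'$ by (A4) and (A5).

We have $\sigma'(L')=\sigma'(R')=w'$, and the values of $\sigma'$ avoid $D'$. By
Lemma~\ref{l:breaks}~ii), $w'$ avoids $F'$. If $Z'$ violated a guard of $G'$, then,
in the notation of (A5), the word $z'\phi(Z')z''$ would violate a guard of $G$. So
$\sigma'$ solves $E'$.

Finally, $|L'|-1$ is the number of breaks of $w$ which are not inside a body. An
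occurrence of a variable accounts for at most $17$ of them: fourteen of its own,
one additional break, and its two ends. The others are inside maximal constant
factors of $L$, and by Lemma~\ref{l:breaks}~i) there are at most $|L|/2$ of these.
Therefore
\[
 |L'|\leq1+17d_0+|L|/2\leq34d_0+2.
\]
The same holds for $R'$. The number of occurrences of variables has not grown,
so $E'$ is a node.
\end{proof}

If $E_0$ is solvable, then Lemma~\ref{l:start} and Proposition~\ref{p:complete}
give a path to an accepting node. By Savitch's theorem the problem is in
$\PSPACE$, and Theorem~\ref{t:main} is proved.

A shortest accepting path repeats no node, so its length is at most
exponential. Follow it backwards, using Proposition~\ref{p:sound} with the
mappings $\phi$ of Lemma~\ref{l:arc}. Each step multiplies the length of the
solution word by at most an exponential factor. This gives the upper bound of
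Theorem~\ref{t:length}.

\section{Conclusion}

With the predicate $\Unb$, polynomial space and doubly exponential length are
the right bounds for word equations. In the lower bound the predicate has a
single task, namely to keep a token away from a cell. If all cells are allowed
for all tokens, then $\Phi$ is a plain system of word equations. So a proof of
the $\NP$ conjecture would provide short certificates for all unrestricted
pointer games, while a way to enforce forbidden cells by the pointers alone
would make plain word equations $\PSPACE$--hard. We know neither.

Since $\Sigma^*$ is a rational subset of the free group over $\Sigma$, both lower
bounds hold in that group with one fixed rational constraint, where $\Unb$
refers to reduced words. We leave open whether the upper bound extends to the
full setting of \cite{dgh}. Lemma~\ref{l:simple} does not respect regular
constraints, and the factorization into blocks does not respect an involution.

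\end{document}
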